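\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Concentration of Multilinear Functions of the Ising Model\\ via the Moment Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the concentration theorem of Daskalakis, Dikkala and Kamath for polynomials of a high-temperature Ising model. The proof multiplies out an even power of the polynomial and bounds the resulting correlations with a change of variables and a union bound. It uses no Markov chain, functional inequality or prior concentration result. For degree $d$, coefficients in $[-1,1]$, $n$ spins and Dobrushin gap $\eta$, it gives the tail bound $2\exp(-\eta r^{2/d}/(12n))$ at every radius $r$.
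\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{Ising model} with no external field, on a set $V$ of $n$ nodes, is a distribution on $\{\pm1\}^V$ of the form
\begin{equation}
\label{eq:model}
p(x)\propto\exp\Big(\sum_{\{u,v\}}\theta_{uv}x_ux_v\Big).
\end{equation}
The sum runs over pairs of distinct nodes. The real parameters $\theta_{uv}$ may have either sign, and they vanish on pairs that are not edges of the underlying graph.

When the spins are independent, a polynomial of degree $d$ with bounded coefficients has fluctuations of order at most $n^{d/2}$. Daskalakis, Dikkala and Kamath~\cite{DDK17} showed that, up to logarithms, this remains true at $\eta$-high temperature (Definition~\ref{def:dobrushin}). Their main result~\cite[Theorem~5]{DDK17} concerns a homogeneous multilinear function $f$ of degree $d$ with coefficient vector $a$. It provides constants $C_1(d)$ and $C_2(d)$ such that, for $X\sim p$ and $r\ge C_1(d)\|a\|_\infty(n\log^2n/\eta)^{d/2}$,
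\begin{equation}
\label{eq:ddk}
\Pr\big[|f(X)-\E[f(X)]|>r\big]\le2\exp\left(-\frac{\eta r^{2/d}}{C_2(d)\|a\|_\infty^{2/d}\,n\log n}\right).
\end{equation}

We prove a stronger inequality from first principles, in about a page. The following statement summarizes Theorem~\ref{thm:main} and Proposition~\ref{prop:tight}.

\begin{theorem}
\label{thm:informal}
Let $X$ be drawn from an $\eta$-high-temperature Ising model with no external field, and let $f$ be multilinear of degree at most $d$, with coefficients in $[-1,1]$. For every $r>0$,
\[
\Pr\big[|f(X)-\E[f(X)]|\ge r\big]\le2\exp\left(-\frac{\eta r^{2/d}}{12n}\right).
\]
The exponent is optimal up to a factor depending only on $d$.
\end{theorem}

We make three comments on the statement.
\begin{itemize}
\item After rescaling, it gives~\eqref{eq:ddk} for all $n\ge2$, with $C_2=18$ in every degree and with no restriction on $r$. The hypothesis on $p$ is exactly that of~\cite{DDK17}.
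\item The bilinear case needs no separate argument. For $f(x)=\sum_{u,v}a_{uv}x_ux_v$ the bound is $2\exp(-\eta r/(24\|a\|_\infty n))$, which implies~\cite[Theorem~2]{DDK17} with its explicit constants.
\item Like~\eqref{eq:ddk}, the theorem fails if arbitrary external fields are allowed. We do not treat the separate result~\cite[Theorem~3]{DDK17} on recentered bilinear functions under a field.
\end{itemize}

\subsection{Related Work}
The proof in~\cite{DDK17} is an induction on $d$, using Freedman's inequality and coupled runs of the Glauber dynamics. Gheissari, Lubetzky and Peres~\cite{GLP18} independently obtained a similar bound, by an induction using contracting Markov chains and Lipschitz extensions.

The simplest earlier proof that we know of is due to G\"otze, Sambale and Sinulis~\cite{GSS19}, who also removed the logarithms. They derive a log-Sobolev inequality from Marton's approximate tensorization of entropy, turn it into a moment inequality by the argument of Aida and Stroock, and iterate this over higher-order differences. Their theorem assumes the stronger condition $\max_v\sum_u|\theta_{uv}|\le1-\eta$ and leaves the dependence on $\eta$ unspecified. This approach and its developments~\cite{AKPS19,APS22} also handle external fields and finer norms of the coefficients, which ours does not.

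Our starting point is an auxiliary estimate found in both~\cite[Section~4.3]{DDK17} and~\cite[Lemma~3.1]{GLP18}. There the \emph{mean} of a polynomial of fixed degree is bounded by a moment of the magnetization of a ferromagnet, and that moment is bounded through a concentration theorem for Lipschitz functions. We observe that the same comparison, applied to $f^{2k}$ with $k$ growing with $r$, proves the entire theorem. We also replace the appeal to Lipschitz concentration by a direct count.

The ingredients are classical, and we prove them in full. Bounding an even moment through a coefficientwise majorant goes back to Hardy and Littlewood~\cite{HL35}. Lemma~\ref{lem:ginibre} and its proof are Ginibre's~\cite{Gin70}. Inequality~\eqref{eq:site} is a form of Griffiths' mean-field bound~\cite{Gri67}; see also~\cite{Fis67,Tho71}. Lemma~\ref{lem:moments} could alternatively be deduced from that bound and Newman's Gaussian inequality~\cite{New75}.

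\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves the concentration inequality and ends with the matching lower bound.

\section{Preliminaries}
\label{sec:prelim}

For $S\subseteq V$, the \emph{monomial} $x_S$ is $\prod_{v\in S}x_v$. In particular, $x_\emptyset=1$, and $x_e=x_ux_v$ for a pair $e=\{u,v\}$. Since $x_v^2=1$, a product of monomials is a monomial. The \emph{magnetization} is $M(x)=\sum_vx_v$. Sums over $x$, $y$ or $z$ range over $\{\pm1\}^V$.

\begin{definition}[Dobrushin's Condition]
\label{def:dobrushin}
Put $t_{uv}=\tanh\theta_{uv}$ and let $0<\eta\le1$. The model $p$ is \emph{$\eta$-high-temperature} if $\sum_{u\ne v}|t_{uv}|\le1-\eta$ for every $v\in V$.
\end{definition}

Let $p^+$ be the ferromagnetic model with parameters $|\theta_{uv}|$. Since $\exp(\theta_ex_e)=(1+t_ex_e)\cosh\theta_e$, we have $p=w/Z$ and $p^+=w^+/Z^+$, where $Z,Z^+>0$ are normalizing constants and
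\[
w(x)=\prod_e(1+t_ex_e),\qquad w^+(x)=\prod_e(1+|t_e|x_e).
\]
We write $\E$ and $\E^+$ for expectation under $p$ and $p^+$, and $\|g\|_q=(\E|g|^q)^{1/q}$ for a function $g$.

\begin{definition}
For functions $g,h$ on $\{\pm1\}^V$, write $g\preceq h$ if $h-g$ is a linear combination of monomials with nonnegative coefficients.
\end{definition}

Sums and products of functions $\succeq0$ are again $\succeq0$. Every monomial other than $1$ sums to zero over $\{\pm1\}^V$, so
\begin{equation}
\label{eq:positive}
g\preceq h\quad\Longrightarrow\quad\sum_xg(x)\le\sum_xh(x).
\end{equation}

\section{Concentration of Measure for Multilinear Functions}
\label{sec:main}

We obtain the tail bound from a bound on all even moments.

\begin{theorem}
\label{thm:main}
Let $p$ be an $\eta$-high-temperature Ising model on $n$ nodes with no external field, and let $X\sim p$. Let $d\ge1$ and $f(x)=\sum_{|S|\le d}a_Sx_S$, with $\|a\|_\infty=\max_S|a_S|>0$. For every integer $k\ge1$,
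\begin{equation}
\label{eq:main-moment}
\|f-\E[f]\|_{2k}\le\|a\|_\infty\,(4kn/\eta)^{d/2},
\end{equation}
and for every $r>0$,
\begin{equation}
\label{eq:main-tail}
\Pr\big[|f(X)-\E[f(X)]|\ge r\big]\le2\exp\left(-\frac{\eta r^{2/d}}{12\|a\|_\infty^{2/d}\,n}\right).
\end{equation}
\end{theorem}

\subsection{Overview of the Technique}
If $f$ is homogeneous of degree $d$, then $\E[f^{2k}]$ is a sum of correlations of $2kd$ spins, with bounded weights. Each correlation is dominated by its value under $p^+$ (Lemma~\ref{lem:ginibre}). These values add up to $\E^+[M^{2kd}]$, which is at most the corresponding moment of a Gaussian of variance $n/\eta$ (Lemma~\ref{lem:moments}). Markov's inequality then gives the tail bound.

\subsection{Comparing with the Ferromagnetic Model}

\begin{lemma}[Ginibre]
\label{lem:ginibre}
For every $S\subseteq V$, we have $|\E[X_S]|\le\E^+[X_S]$.
\end{lemma}

\begin{proof}
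Substitute $y=xz$, the coordinatewise product. For either choice of sign,
\begin{align*}
ZZ^+\big(\E^+[X_S]\pm\E[X_S]\big)
&=\sum_{x,y}(x_S\pm y_S)\,w^+(x)\,w(y)\\
&=\sum_z(1\pm z_S)\sum_xx_S\prod_e\Big[\big(1+|t_e|t_ez_e\big)+\big(|t_e|+t_ez_e\big)x_e\Big].
\end{align*}
For fixed $z$, the three expressions in round brackets on the last line are nonnegative numbers. By~\eqref{eq:positive}, each $z$ therefore contributes a nonnegative amount.
\end{proof}

\subsection{Bounding the Moments of the Magnetization}

\begin{lemma}
\label{lem:moments}
If $p$ is $\eta$-high-temperature, then for every integer $m\ge1$,
\[
\E^+[M^{2m}]\le1\cdot3\cdots(2m-1)\cdot(n/\eta)^m\le(mn/\eta)^m.
\]
\end{lemma}

\begin{proof}
Fix a node $v$ and an integer $q\ge1$. Multiply out
\[
M^qw^+=\Big(\sum_ux_u\Big)^q\prod_e(1+|t_e|x_e)
\]
by choosing one summand from each factor. Every resulting term is a nonnegative multiple of a monomial, and it belongs to at least one of the following groups.
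\begin{itemize}
\item The terms in which no chosen summand involves $v$. Their sum $R$ does not depend on $x_v$.
\item For each of the $q$ copies of $M$, the terms that choose $x_v$ from that copy. Their sum is $x_vM^{q-1}w^+$.
\item For each $u\ne v$, the terms that choose $|t_{uv}|x_ux_v$ from the factor of $\{u,v\}$. Their sum is
\[
|t_{uv}|x_ux_vM^q\prod_{e\ne\{u,v\}}(1+|t_e|x_e)\ \preceq\ |t_{uv}|x_ux_vM^qw^+.
\]
\end{itemize}
Counting a term more than once only increases the coefficients, so
\[
M^qw^+\ \preceq\ R+q\,x_vM^{q-1}w^++\sum_{u\ne v}|t_{uv}|\,x_ux_vM^qw^+.
\]
Multiply by $x_v$, which preserves $\preceq$, apply~\eqref{eq:positive}, and divide by $Z^+$. Since $\sum_xx_vR(x)=0$, we get
\begin{equation}
\label{eq:site}
\E^+[X_vM^q]\le q\,\E^+[M^{q-1}]+\sum_{u\ne v}|t_{uv}|\,\E^+[X_uM^q].
\end{equation}
Now sum over $v$. Each $\E^+[X_uM^q]$ is nonnegative by~\eqref{eq:positive}, and its total coefficient on the right is at most $1-\eta$. Hence
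\[
\E^+[M^{q+1}]\le qn\,\E^+[M^{q-1}]+(1-\eta)\,\E^+[M^{q+1}],
\]
that is, $\E^+[M^{q+1}]\le(qn/\eta)\,\E^+[M^{q-1}]$. Taking $q=1,3,\dots,2m-1$ gives the first inequality of the lemma. These $m$ values of $q$ have average $m$, so the second follows from the AM--GM inequality.
\end{proof}

\subsection{Applying Markov's Inequality and Completing the Proof}
\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling, assume $\|a\|_\infty=1$. For $1\le j\le d$, write the degree-$j$ part of $f$ as
\[
f_j(x)=\frac1{j!}\sum_{u_1,\dots,u_j\in V}b_{u_1\dots u_j}\,x_{u_1}\cdots x_{u_j},
\]
where $b_{u_1\dots u_j}$ equals $a_{\{u_1,\dots,u_j\}}$ if the indices are distinct and $0$ otherwise. Expanding $f_j^{2k}$ and applying Lemmas~\ref{lem:ginibre} and~\ref{lem:moments} in turn,
\[
(j!)^{2k}\,\E[f_j^{2k}]\le\sum_{u_1,\dots,u_{2kj}\in V}\big|\E[X_{u_1}\cdots X_{u_{2kj}}]\big|\le\E^+[M^{2kj}]\le(kjn/\eta)^{kj}.
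\]
Since $(j!)^2=\prod_{i=1}^ji(j+1-i)\ge j^j$, it follows that
\begin{equation}
\label{eq:homogeneous}
|\E[f_j]|\le\|f_j\|_{2k}\le(kn/\eta)^{j/2}.
\end{equation}
The triangle inequality, together with $kn/\eta\ge1$ and $2d\le2^d$, now gives~\eqref{eq:main-moment}:
\[
\|f-\E[f]\|_{2k}\le2\sum_{j=1}^d(kn/\eta)^{j/2}\le(4kn/\eta)^{d/2}.
\]

For the tail bound, put $s=\eta r^{2/d}/n$ and $k=\lfloor s/8\rfloor$. If $k\ge1$, Markov's inequality gives
\[
\Pr\big[|f(X)-\E[f(X)]|\ge r\big]\le\frac{(4kn/\eta)^{kd}}{r^{2k}}=\Big(\frac{4k}s\Big)^{kd}\le2^{-k}.
\]
If $k=0$, the bound $2^{-k}$ is trivial. Finally, $2^{-k}\le2\cdot2^{-s/8}\le2\exp(-s/12)$, which proves~\eqref{eq:main-tail}.
\end{proof}

\begin{remark}
The temperature enters only through Lemma~\ref{lem:moments}. Newman~\cite{New75} proved that every ferromagnetic model with no external field satisfies $\E^+[M^{2m}]\le1\cdot3\cdots(2m-1)\cdot\sigma^{2m}$, where $\sigma^2=\E^+[M^2]\ge n$. Using this instead of Lemma~\ref{lem:moments} shows that Theorem~\ref{thm:main} holds for every model~\eqref{eq:model}, at any temperature, with $\sigma^2$ in place of $n/\eta$.
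\end{remark}

\subsection{The Exponent is Tight}
\label{sec:tight}

Independent spins show that the powers of $r$ and $n$ cannot be improved~\cite{DDK17,GLP18}. The Curie--Weiss model shows the same for $\eta$. This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:tight}
For every $d\ge1$ there is a constant $C(d)$ with the following property. Fix $0<\eta\le1$ and $s\ge1$. Let $p$ be the $\eta$-high-temperature model with $\theta_{uv}=(1-\eta)/n$ for all pairs, and let $f=\sum_{|S|=d}x_S$. For all sufficiently large $n$,
\[
\Pr\big[|f(X)-\E[f(X)]|\ge(sn/\eta)^{d/2}\big]\ge\exp(-C(d)s).
\]
\end{proposition}

\begin{proof}
Let $g_j=\sum_{|S|=j}x_S$ and $Y_j=j!\,(\eta/n)^{j/2}g_j(X)$, so that $Y_0=1$. The identity $Mg_j=(j+1)g_{j+1}+(n-j+1)g_{j-1}$ becomes
\[
Y_{j+1}=Y_1Y_j-j\eta\,\frac{n-j+1}n\,Y_{j-1}.
\]
Thus, for $n\ge d$, the variable $Y_d$ is a monic polynomial of degree $d$ in $Y_1$, with coefficients bounded in terms of $d$ alone. So there is $K=K(d)$ such that $|Y_1|\ge K\sqrt s$ implies $|Y_d|\ge2\,d!\,s^{d/2}$, that is, $|f(X)|\ge2(sn/\eta)^{d/2}$. Since $|\E[f]|\le(n/\eta)^{d/2}$ by~\eqref{eq:homogeneous}, this implies the event in the statement.

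The central limit theorem for the Curie--Weiss model~\cite{EN78} states that, if $\theta_{uv}=\beta/n$ for all pairs and $0\le\beta<1$, then $M/\sqrt n$ converges in distribution to $N(0,1/(1-\beta))$. Hence $\Pr[|Y_1|\ge K\sqrt s]$ tends to $\Pr[|N(0,1)|\ge K\sqrt s]$. For a suitable $C(d)$, this limit exceeds $\exp(-C(d)s)$ for all $s\ge1$.
\end{proof}

\end{document}
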